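# The number of nodal components of Gaussian random waves of any Sobolev regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Romaniega asked how the number of nodal components of a planar random monochromatic wave depends on the regularity $s$ of its Fourier density. We find the almost sure asymptotics for every real $s$. Transitions occur at $s=1/2$ and $s=1$. Between them the growth exponent is itself random. If the density has a zero, the count in a disk of radius $R$ is asymptotic to a constant times $R^{3-2s}$ times the local time of the density at $0$. Otherwise it is $R/\pi+O(1)$. We also prove the corresponding laws in higher dimensions.

## 1. Introduction

Let $n\ge2$ and $d=n-1$, and let $S\subset\mathbb R^n$ be the unit sphere with its uniform probability measure. Let $h_l$, $l\ge1$, be independent standard Gaussian spherical harmonics of degree $l$. Thus $\mathbb E\,h_l(\omega)h_l(\omega')=D_lP_l(\omega\cdot\omega')$, where $P_l(1)=1$ and $D_l=\frac{2l^{d-1}}{(d-1)!}(1+O(1/l))$ is the dimension of the eigenspace. For $s\in\mathbb R$ put
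$$
f=\sum_{l\ge1}(-i)^l\,l^{-s}h_l,\qquad u(r\omega)=\int_Se^{ir\omega\cdot\xi}f(\xi)\,d\xi=\sum_{l\ge1}l^{-s}h_l(\omega)j_l(r),
$$
where $j_l(r)=\Gamma(n/2)(2/r)^{n/2-1}J_{l+n/2-1}(r)$. Then $\Delta u+u=0$. For $n=2$ this is the field of [1], up to a constant factor. The Sobolev regularity of the density $f$ is
$$H=s-d/2 .$$
Let $N(R)$ be the number of connected components of $u^{-1}(0)$ contained in the ball $B_R$.

### Previous results

- In the stationary case $s=0$ (with the mode $l=0$ included), Nazarov and Sodin [3] proved that $N(R)\sim cR^n$ almost surely. Sarnak and Wigman [5] proved a limit law for the topological types of the components.
- For $s>n+2$, Enciso, Peralta-Salas and Romaniega [2] proved that $N(R)\sim R/\pi$ if $f$ has no zero, and that $N(R)$ is bounded otherwise. In the plane this gives $N(R)\sim R/\pi$ almost surely for $s>4$.
- In [1] the same authors found the asymptotics of the expected number of critical points for $n=2$ and all $s$, with transitions at $3/2$ and $5/2$. They call the nodal count in the remaining regimes "an extremely challenging open problem".
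- For a related model, cut-off fractional Gaussian fields on a manifold, Rivera [4] proved a Nazarov–Sodin law below the log-correlated exponent. At that exponent he found the order of magnitude of the mean. His results do not cover larger exponents.

### New results

For $0<H<\min(1,d/2)$, the *local time* of the complex field $f$ at zero is the $L^2$ limit (see Section 2)
$$
L=\lim_{\varepsilon\to0}L_\varepsilon,\qquad L_\varepsilon=\frac1{\pi\varepsilon^2}\int_S\mathbf 1\{|f(\omega)|\le\varepsilon\}\,d\omega .
$$
Our first theorem solves the problem of [1].

**Theorem 1.** *Let $n=2$. There are constants $c_s\in(0,\infty)$ such that, almost surely as $R\to\infty$:*

1. *If $s<1/2$, then $N(R)/R^2\to c_s$.*
2. *If $s=1/2$, then $N(R)\log R/R^2\to c_s$.*
3. *If $1/2<s<1$, then $N(R)/R^{3-2s}\to c_sL$. Either $f$ has a zero and $L>0$, or $f$ has no zero and $N(R)=R/\pi+O(1)$. Both alternatives have positive probability.*
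4. *If $s\ge1$, then $N(R)=R/\pi+O(1)$.*

*The limits in 1–3 also hold in $L^1$, and $N(R)/R\to1/\pi$ in $L^1$ for $s>1$.*

The $O(1)$ terms are random. For general $n$, put $\gamma=2^{d/2}\Gamma(n/2)/\sqrt\pi$ and define $\Lambda$ and $L$ by the following table. Let $V(R)=\int_{B_R\setminus B_2}\Lambda(|x|)^{-1}dx$.

| Regime | $\Lambda(r)$ | $L$ | $V(R)$ is asymptotic to a constant times |
|---|---|---|---|
| $H<0$ | $1$ | $1$ | $R^n$ |
| $H=0$ | $\gamma^2\log r$ | $(d-1)!/2\pi$ | $R^n/\log R$ |
| $0<H<\min(1,d/2)$ | $\gamma^2r^{2H}$ | local time | $R^{n-2H}$ |

**Theorem 2.** *Let $n\ge2$.*

*(a) If $H<\min(1,d/2)$, then $N(R)/V(R)\to\nu L$ almost surely and in $L^1$. The constant $\nu\in(0,\infty)$ is given by (3.1). The number of components of each diffeomorphism type $\mathsf t$ obeys the same law with a constant $\nu_{\mathsf t}\ge0$, and $\sum\nu_{\mathsf t}=\nu$.*

*(b) If $0<H<\min(1,d/2)$, the events $\{L>0\}$ and $\{f\text{ has a zero}\}$ coincide almost surely and have positive probability.*

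*(c) If $H>0$, the event that $f$ has no zero has positive probability. Almost surely on this event, $N(R)=R/\pi+O(1)$.*

*(d) If $n=3$ and $H>1$, then $N(R)$ is almost surely bounded on the event that $f$ has a zero.*

Thus dimension three is also settled, except at $s=2$. For $n=3$, $H=1$, and for $n\ge4$, $H\ge1$, we make no claim on the event that $f$ vanishes. For $H<0$, convergence in mean is a statement of the kind treated in [3], once the local limit has been identified. The main novelty is the range $H\ge0$.

### Method

For $H\ge0$ the normalized local limit of $u$ is a single plane wave, which has no compact nodal components. Small components occur only at the rare places where the complex amplitude of this wave nearly vanishes. We describe these places by an *infinite* translation-invariant measure $\mathbf m$ on waves. We then prove an ergodic theorem for $\mathbf m$ in which the local time appears as a random factor.

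The usual boundary estimate for large components has an error proportional to $R^n$, which is too big here. We replace it by a recurrence property of $\mathbf m$, valid when $2H<d$.

We borrow from [3] the idea of controlling large domains through extrema on spheres, and from [2] the picture of shells and helicoids. Counting clusters by reciprocal volumes, and mass transport, come from percolation theory. The second moment method for local times is classical [8].

### Conventions

A *wave* is a real solution of $\Delta v+v=0$. We identify $\mathbb C$ with $\mathbb R^2$ and write $z=(z_1,z_\perp)$ and $\tau_yv=v(y+\cdot)$. The positive constants $c,C,\eta$ may change from line to line and never depend on the large parameter.

We freely use interior elliptic estimates, Kolmogorov's continuity criterion, and the Gaussian tails of seminorms of Gaussian vectors. By the Faber–Krahn inequality, every bounded nodal domain of a wave has volume at least $c$.

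For $x\ne0$ the vector $(u,\nabla u)(x)$ is nondegenerate. Indeed, the tangential gradient is isotropic, has positive variance and is independent of $(u,\partial_ru)$. The latter pair is nondegenerate because $j_l'(r)/j_l(r)\sim l/r$ as $l\to\infty$. Also $\nabla u(0)\neq0$ almost surely. By Bulinskaya's lemma [7, Proposition 6.11], zero is almost surely a regular value of $u$. Taking outer boundaries therefore identifies $N(R)$ with the number of nodal domains whose closure lies in $B_R$.

## 2. Covariance estimates

By positive definiteness on a great circle, $P_l(\cos t)=\sum_{k=0}^l\alpha_k\cos kt$ with $\alpha_k\ge0$. Here $\sum\alpha_k=1$ and $\sum\alpha_kk^2=l(l+d-1)/d$. Hence
$$
1-P_l(\cos t)\le(lt)^2,\qquad\text{and}\qquad \tfrac12\le P_l(\cos t)\le1-c(lt)^2\quad\text{if }0\le lt\le1. \tag{2.1}
$$
Put $\vartheta_r=r-d\pi/4$ and $\zeta_l=\gamma^{-1}r^{d/2}e^{-i\vartheta_r}(j_l-ij_l')(r)$. The complex amplitude of $u$ is
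$$
F_r(\omega)=\gamma^{-1}r^{d/2}e^{-i\vartheta_r}(u-i\partial_ru)(r\omega)=\sum_l l^{-s}\zeta_l\,h_l(\omega).
$$
We write $b_l=l^{-2s}D_l\asymp l^{-1-2H}$.

**Lemma 3.** *There is $\delta>0$ such that, for $1\le l\le2\delta r$,*
$$
\zeta_l=(-i)^l+O(\min(1,l^2/r)),\qquad \zeta_l\otimes\zeta_l+\zeta_{l+1}\otimes\zeta_{l+1}=I+O(l/r)\ge\tfrac12I .
$$

*Proof.* Let $\alpha=l+(d-1)/2$ and $y=\gamma^{-1}r^{d/2}j_l=\sqrt{\pi r/2}\,J_\alpha$. Then $y''+(1-q)y=0$ with $q=(\alpha^2-\frac14)/r^2$, and $e^{-i\vartheta_r}(y-iy')\to(-i)^l$ as $r\to\infty$.

Where $q\le1/2$, the energy $\mathcal E=y'^2+(1-q)y^2$ satisfies $|\mathcal E'|\le2|q'|\mathcal E$. Therefore $\mathcal E=1+O(q)$ and $|\zeta_l|=1+O(l/r)$. Integrating $(e^{-ir}(y-iy'))'=-ie^{-ir}qy$ from infinity gives the first claim.

The recurrences $j_l'=\frac lrj_l-j_{l+1}$ and $j_{l+1}'=j_l-\frac{l+d}rj_{l+1}$ give $\zeta_{l+1}=-i\zeta_l+O(l/r)$. The second claim follows. ∎

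### Local fields

For a wave $v$ and $a\in\mathbb C$ define
$$
X(v)=v(0)-i\partial_1v(0),\qquad \pi_a(z)=\operatorname{Re}(ae^{iz_1}),\qquad Qv=v-\pi_{X(v)} .
$$
Then $X(\pi_a)=a$ and $X(Qv)=0$. For $g\in O(n)$, the local field at $rge_1$ is
$$
v_{r,g}(z)=r^su\big(g(re_1+z)\big),\qquad\text{so that}\qquad X(v_{r,g})=\gamma r^He^{i\vartheta_r}F_r(ge_1).
$$
Its law does not depend on $g$.

Let $E_\xi(z)=e^{i\xi\cdot z}$ and $d\rho=|\xi_\perp|^{-2s}d\xi$ on $S$. We define a centered Gaussian wave $w$ by
$$
\mathbb E\,w(z)w(z')=\begin{cases}\int E_\xi(z)\overline{E_\xi(z')}\,d\rho,&H<0,\\[1mm] \int QE_\xi(z)\overline{QE_\xi(z')}\,d\rho,&0\le H<1.\end{cases}
$$
Here $Q$ is extended complex-linearly, so $QE_\xi=E_\xi-\cos z_1-i\xi_1\sin z_1=O(|\xi_\perp|)$ locally uniformly in $z$. Both integrals converge.

For fixed $T\ge5$, let $\mathbb H_T$ be the Hilbert space of waves in $L^2(B_T)$. Let $v^{(l)}$ be the degree $l$ term of $v_{r,g}$, and put
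$$p_l=\mathbb E\|v^{(l)}\|^2,\qquad q_l=\mathbb E\|Qv^{(l)}\|^2\le Cp_l.$$

**Lemma 4.** *For large $r$,*
$$
p_l\le Cl^{-1}(l/r)^{-2H},\qquad q_l\le Cl^{-1}(l/r)^{2-2H}\qquad(l\le\delta r),\tag{2.2}
$$
$$
\sum_{l>\delta r}(l/r)^mp_l\le C_m\quad(m\ge0),\qquad \sup_{l>\delta r}p_l/D_l\le Cr^{-1/3}.\tag{2.3}
$$
*As $r\to\infty$, $v_{r,g}\to w$ in law in $\mathbb H_T$ if $H<0$, and $Qv_{r,g}\to w$ in law if $0\le H<1$.*

*Proof.* We have
$$p_l=(l/r)^{-2s}D_l\int_{B_T}j_l(|re_1+z|)^2dz.$$
For $l\le\delta r$, Lemma 3 gives $|j_l|+|j_l'|\le Cr^{-d/2}$, and hence the bound on $p_l$.

Next, $\|Qv\|\le C\|\nabla_\perp v\|_{L^2(B_{T+1})}$. Indeed, $Qv(z_1,0)$ solves $y''+y=-\Delta_\perp v(z_1,0)$ with zero Cauchy data, $\nabla_\perp Qv=\nabla_\perp v$, and $\nabla_\perp v$ satisfies interior estimates. Near $re_1$, the derivative $\nabla_\perp$ is bounded by the tangential gradient plus $C/r$ times the radial derivative. Since $\mathbb E|\nabla h_l|^2=l(l+d-1)D_l$, we gain the factor $(l/r)^2$ in (2.2).

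Let $\ell$ be a continuous linear functional on waves, and put $k(\xi)=\ell(E_\xi)$. If $\Pi_l$ denotes projection on degree $l$, then
$$\mathbb E\,\ell(v^{(l)})^2=(l/r)^{-2s}\|\Pi_l(e^{ir\xi_1}k)\|^2_{L^2(S)}.$$
Since $|\nabla_S\xi_1|=|\xi_\perp|$, differentiation gives, for each integer $m\ge0$,
$$
\big\langle(-r^{-2}\Delta_S)^m(e^{ir\xi_1}k),\,e^{ir\xi_1}k\big\rangle=\int_S|\xi_\perp|^{2m}|k|^2d\xi+O(1/r).\tag{2.4}
$$
Applied to point evaluations, uniformly in $B_T$, this proves the first part of (2.3).

Landau's bound $|J_\alpha(r)|\le Cr^{-1/3}$, uniform in $\alpha\ge0$ [6], gives $p_l/D_l\le C(l/r)^{-2s}r^{-2/3}$. Its geometric mean with $p_l/D_l\le C(l/r)^{-2|s|}$ proves the second part of (2.3).

By (2.4) and the method of moments,
$$\sum_{l>\varepsilon r}\mathbb E\,\ell(v^{(l)})^2\to\int_{|\xi_\perp|>\varepsilon}|k|^2d\rho .$$
By (2.2), the remaining terms contribute $O(\varepsilon^{-2H})$ if $H<0$. They contribute $O(\varepsilon^{2-2H})$ if $H<1$ and $\ell=\ell\circ Q$. So the covariances converge. Tightness follows from the same bounds in $\mathbb H_{T+1}$, which embeds compactly in $\mathbb H_T$. ∎

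Using Lemma 3 for $l\le\delta r$ and (2.3) for the other terms, we obtain
$$
\mathbb E|F_r(\omega)-f(\omega)|^2\le Cr^{-\eta}\quad(H>0),\qquad \operatorname{Cov}F_r(\omega)=\frac{\log r}{(d-1)!}I+O(1)\quad(H=0).\tag{2.5}
$$

**Lemma 5.** *Let $0<H<1$ and $t=\operatorname{dist}(\omega,\{\pm\omega'\})$. Let $\Sigma$ be the covariance matrix of $(f(\omega),f(\omega'))$, or that of $(F_r(\omega),F_r(\omega'))$ with $r$ large and $t\ge1/(\delta r)$. Then $\Sigma\ge ct^{2H}I$ and $\det\Sigma\ge ct^{4H}$.*

*Proof.* The sum and difference of the two values, divided by $\sqrt2$, are independent. Their covariances are
$$
\Sigma_\pm=\sum_lb_l\big(1\pm P_l(\omega\cdot\omega')\big)\,\zeta_l\otimes\zeta_l,\tag{2.6}
$$
with $\zeta_l=(-i)^l$ in the case of $f$. For $t\le1/4$, (2.1), the parity of $P_l$ and Lemma 3 give
$$\Sigma_\pm\ge c\sum_{l+1\le1/t}b_l(lt)^2I\ge ct^{2H}I.$$

For $1/4\le t\le\pi/2$, by (2.5) and compactness it suffices to check that $\Sigma_\pm>0$ for $f$. The term $l=1$ handles the imaginary part. The term $l=2$ handles the real part, except for $\Sigma_+$ when $d=1$ and $t=\pi/2$, where $l=4$ does.

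Finally, $cI\le\Sigma_++\Sigma_-\le CI$. Simultaneous diagonalization gives $\det\Sigma_+\det\Sigma_-\ge ct^{4H}$. ∎

So the density of $(f(\omega),f(\omega'))$ is at most $Ct^{-2H}$, which is integrable over $S\times S$ when $2H<d$. By dominated convergence, $\mathbb EL_\varepsilon L_{\varepsilon'}$ has a limit as $\varepsilon,\varepsilon'\to0$. Hence $L$ exists in $L^2$. Its mean is the density of $f(\omega)$ at $0$, which is positive.

## 3. The limit measure and its nodal domains

In Sections 3–5 we assume $H<\min(1,d/2)$.

For $H<0$, let $\mathbf m$ be the law of $w$. For $H\ge0$, let $\mathbf m$ be the infinite measure
$$
\mathbf m(\Phi)=\int_{\mathbb C}\mathbb E\,\Phi(\pi_a+w)\,da .
$$
**The measure $\mathbf m$ is translation invariant.** This is clear for $H<0$. For $H\ge0$ we have $Q\tau_yQE_\xi=e^{i\xi\cdot y}QE_\xi$, so $Q\tau_yw$ has the law of $w$. Moreover, for fixed $w$, translation acts on $a$ by a rigid motion of $\mathbb C$.

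Under $\mathbf m$, the vector $(v,\nabla v)(z)$ has an absolutely continuous distribution at $z=0$, and hence at every $z$. The measure $e^{-|X|^2}\mathbf m$ is equivalent to $\mathbf m$ and is a multiple of a Gaussian law. So Bulinskaya's lemma shows that zero is a regular value of $\mathbf m$-almost every $v$.

Let $\Omega(v)$ be the nodal domain containing the origin, taken to be empty on the null set $\{v(0)=0\}$. Define
$$
\nu=\int\frac{\mathbf 1\{\Omega(v)\text{ is bounded}\}}{|\Omega(v)|}\,d\mathbf m(v).\tag{3.1}
$$

### A weight that detects nodal domains

Let $M_j(v)=\sup_{B_j}|\nabla Qv|$. Call $v$ *flat* if $M_1(v)<|X(v)|/10$. Flatness has three elementary properties.

**(F1)** *If $v$ is flat and $v(0)\ne0$, then $|\Omega(v)\cap B_1|\ge c$.*

After multiplying $v$ by a constant and reflecting $z_1$, we have $|v(z)-\cos(z_1+\alpha)|\le|z|/10$ on $B_1$, with $-\pi/2<\alpha\le0$. The cosine is at least $z_1/2$ for $0\le z_1\le1$. So $v>0$ on the cone $\{z\in B_1:z_1>|z|/4\}$.

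**(F2)** *If $v$ is flat and $v(0)=0$, then $\partial_1v(0)\ne0$ and $v(te_1)\ne0$ for $0<|t|\le1$.*

This follows from $|\sin t|>|t|/10$.

**(F3)** *There is $K\ge1$ such that $|X(v)|>KM_3(v)$ implies that $v(y+O\,\cdot)$ is flat, for all $|y|\le2$ and all orthogonal $O$ with $\|O-I\|\le1/K$.*

Indeed, with $a=X(v)$, this wave is within $C|a|/K$ of $\pi_{ae^{iy_1}}$ in $C^1(B_1)$.

Put $\chi\equiv1$ if $H<0$. If $H\ge0$, put
$$
\chi(v)=\min\Big\{1,\ \big(K(1+M_3(v))-|X(v)|\big)_+\Big\}.
$$
This function is Lipschitz on $\mathbb H_T$, and $\chi(v)<1$ implies $|X(v)|>KM_3(v)$. For $x=rge_1$ write $\chi_u(x)=\chi(v_{r,g})$, which does not depend on the choice of $g$.

**Lemma 6.** *There are $c_0,r_0>0$ with the following properties.*

*(a) Every bounded nodal domain $\Omega$ of an entire wave $v$ satisfies $\int_\Omega\chi(\tau_yv)\,dy\ge c_0$.*

*(b) All but at most $R$ of the nodal domains $\Omega$ of $u$ with closure in $B_R\setminus\overline{B_{r_0}}$ satisfy $\int_\Omega\chi_u\ge c_0$.*

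*Proof.* Call a point flat if the local field there is flat. The local field is $\tau_yv$ in (a) and $v_{r,g}$ in (b). Take $c_0$ smaller than the constants in (F1) and in the Faber–Krahn inequality. Take $r_0$ so large that (F3) applies to the change of frame between points at distance at most $2$.

Suppose the integral over $\Omega$ is less than $c_0$. Then $\Omega$ contains a point where $\chi<1$, and this point is flat. If $x\in\Omega$ is any flat point, (F1) gives a point of $\Omega\cap B(x,1)$ where $\chi<1$. By (F3), all of $B(x,1)$ is then flat. By connectedness, all of $\overline\Omega$ is flat.

In (a), (F2) shows that $\partial\Omega$ is locally a graph over $z_\perp$. This is impossible at a point of $\overline\Omega$ maximizing $z_2$.

In (b), $\partial_ru\ne0$ on the outer boundary of $\Omega$. The radial projection of this boundary is thus open and closed in $S$. So the outer boundary meets the ray $\mathbb R_+e_1$ at a flat zero. By (F2), such zeros are more than $1$ apart. Distinct domains have disjoint outer boundaries, so there are at most $R$ such domains. ∎

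**Lemma 7.** *Let $v\in C^2$, $T\ge1$, and let $E\subset\partial B_T$ be open. The number of components of $\{v\ne0\}\cap\partial B_T$ contained in $E$ is at most*
$$
C_n\liminf_{\varepsilon\to0}\ \varepsilon^{-d}\int_E\mathbf 1\{|\nabla_{\rm tan}v|<\varepsilon\}\,(1+|\nabla v|+|\nabla^2v|)^d ,
$$
*where the integral is with respect to surface measure.*

*Proof.* Take finitely many such components. For all small $p\in\mathbb R^n$, the restriction of $v(z)-p\cdot z$ to the sphere has a local extremum in each of them. Each extremum gives a preimage of $p$ under the map $(z,\lambda)\mapsto\nabla v(z)-\lambda z/T$ on $E\times\mathbb R$.

Integrate over $|p|<\varepsilon$ and apply the area formula. Only points with $|\nabla_{\rm tan}v(z)|<\varepsilon$ contribute. For each of them $\lambda$ ranges over an interval of length at most $2\varepsilon$, and the Jacobian is at most $(|\nabla^2v|+|\nabla v|+1)^d$. ∎

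### Recurrence

Let $\mu(v)=\int_{\Omega(v)}\chi(\tau_yv)\,dy\in[0,\infty]$. The main point of the next result is that an unbounded domain has weight $0$ or $\infty$.

**Proposition 8.** *We have $\mathbf m\big(\chi/\max(c_0,\mu)\big)=\nu$, and $0<\nu<\infty$.*

*Proof.* **Bounded domains.** Here $\mu\ge c_0$ by Lemma 6. Let
$$G(v,y)=\mathbf 1\{\Omega(v)\text{ bounded},\ y\in\Omega(v)\}\,\frac{\chi(v)}{|\Omega(v)|\,\mu(v)}.$$
By invariance, $\iint G(v,y)\,dy\,d\mathbf m=\iint G(\tau_yv,-y)\,dy\,d\mathbf m$. The left side is the contribution of bounded domains, and the right side is $\nu$. In particular $\nu\le\mathbf m(\chi)/c_0<\infty$.

Let $k$ be smooth, real and even on $S$, and vanish near $\pm e_1$. The Cameron–Martin space of $w$ contains $\int kE_\xi\,d\xi$ if $H<0$, and its image under $Q$ if $H\ge0$. Letting $k\to1$ in $L^1$ shows that $j_0(|z|)$ lies in the support of $\mathbf m$. All waves near it have bounded $\Omega(v)$, so $\nu>0$.

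**Unbounded domains.** Let $\Phi=\mathbf 1\{\Omega\text{ unbounded}\}\,\chi/\max(c_0,\mu)$. We must show that $\mathbf m(\Phi)=0$. By invariance,
$$
|B_T|\,\mathbf m(\Phi)=\iint_{B_T}\Phi(\tau_yv)\,dy\,d\mathbf m(v).\tag{3.2}
$$
The inner integral is at most the number $n_T(v)$ of unbounded domains containing a point $y\in B_T$ with $\chi(\tau_yv)>0$. We show that (3.2) is $o(T^n)$ as $T\to\infty$.

If $H<0$, Lemma 7, Fatou's lemma and the nondegeneracy of $\nabla w(0)$ give $\mathbf m(n_T)\le CT^d$, which suffices.

Let $H\ge0$ and $v=\pi_a+w$. Consider the amplitude
$$Z(y)=e^{-iy_1}X(\tau_yv)=a+W(y),$$
where $W$ depends only on $w$. Fix $H<h<h'<\min(1,d/2)$. Then
$$
\mathbb E|W(y)-W(y')|^2=\int(1+\xi_1)^2\big|e^{i(y-y')\cdot(\xi-e_1)}-1\big|^2d\rho\le C|y-y'|^{2h}.
$$
Put $t=T^{1/(d+2)}$ and $A=t^{h'}$. Let $\mathcal G$ be the event, depending only on $w$, that for all $y\in\overline{B_T}$,
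$$
K(1+M_3(\tau_yw))\le A\qquad\text{and}\qquad\sup_{|y'-y|\le2t}|W(y')-W(y)|\le A/10 .
$$
The oscillation of $W$ on a ball of radius $3t$ has Gaussian tails at scale $t^h$. A union bound over a unit net gives $\mathbb P(\mathcal G^c)\to0$. Integrating first in $a$, the contribution of $\mathcal G^c$ to (3.2) is at most
$$
C\int_{B_T}\mathbb E\big[\mathbf 1_{\mathcal G^c}(1+M_3(\tau_yw))^2\big]dy=o(T^n).
$$

On $\mathcal G$, a domain $\Omega$ counted by $n_T$ contains a point of $B_T$ where $|Z|<A$. Let $\Omega'$ be the component of this point in $\Omega\cap\overline{B_T}$. There are two cases.

*Case 1: $|Z|<A$ throughout $\Omega'$.* Then $\Omega$ contains a component of $\{v\ne0\}\cap\partial B_T$ on which $|Z|<A$. Apply Lemma 7, and use invariance to move the point of integration $z$ to the origin. There $\nabla v(0)=(-\operatorname{Im}a,\nabla_\perp w(0))$, and $\nabla_\perp w(0)$ is nondegenerate.

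Let $P$ be the projection on the hyperplane orthogonal to $z$. Conditioning on $\nabla_\perp w(0)$ bounds the $\mathbf m$-integral of the integrand in Lemma 7 by
$$
CA\int_{|q_1|<A,\ |Pq|<\varepsilon}(A+|q_\perp|)^de^{-c|q_\perp|^2}dq\le CA^{d+1}\int_{|Pq|<\varepsilon}e^{-c|q|^2/A^2}dq\le CA^{d+2}\varepsilon^d .
$$
So these domains contribute at most $CA^{d+2}T^d=CT^{d+h'}=o(T^n)$.

*Case 2: $|Z(y)|=A$ for some $y\in\Omega'$.* By symmetry suppose $v(y)>0$. Write $Z(y)=Ae^{i\beta}$ with $|y_1+\beta|<\pi/2$. On $B(y,2t)$,
$$|v-A\cos(z_1+\beta)|\le A/10,\qquad|\partial_1v+A\sin(z_1+\beta)|\le A/10.$$
Thus $v>0$ on the slab $\{|z_1+\beta|\le\pi/4,\ |z_\perp-y_\perp|\le t\}$. If $y$ is outside the slab, $v$ increases along the segment parallel to $e_1$ from $y$ to the slab. Hence $\Omega$ contains the slab.

The slab has volume $ct^d$ and lies in $\{z\in B_{2T}:|Z(z)|\le2A\}$. Slabs belonging to distinct domains are disjoint. For each fixed $w$, these domains therefore contribute at most
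$$
Ct^{-d}\int_{\mathbb C}\big|\{z\in B_{2T}:|a+W(z)|\le2A\}\big|\,da=Ct^{2h'-d}\,T^n=o(T^n).\qquad∎
$$

## 4. An ergodic theorem

Call a Borel function $\Phi:\mathbb H_T\to[0,\infty)$ *admissible* if it is bounded and, when $H\ge0$, vanishes where $|X(v)|>C(1+\|Qv\|)$ for some $C$. Then $\mathbf m(\Phi)<\infty$. With $dg$ the Haar probability measure, put
$$
Y_r=\int_{O(n)}\Phi(v_{r,g})\,dg,\qquad I_R(\Phi)=\int_{B_R\setminus B_2}Y_{|x|}\,dx .
$$

**Proposition 9.** *If $\Phi$ is admissible and Lipschitz, then $I_R(\Phi)/V(R)\to L\,\mathbf m(\Phi)$ almost surely and in $L^2$. If $\Phi$ is admissible and upper semicontinuous, the upper limit is almost surely at most $L\,\mathbf m(\Phi)$. If it is admissible and lower semicontinuous, the lower limit is almost surely at least $L\,\mathbf m(\Phi)$.*

*Proof.* The semicontinuous cases follow by monotone Lipschitz approximation. When $H\ge0$, multiply the approximants by an admissible Lipschitz cutoff equal to $1$ on the support of $\Phi$.

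For Lipschitz $\Phi$ we will find deterministic numbers $m_r\to\mathbf m(\Phi)$ such that, for large $r$,
$$
\mathbb E\big(\Lambda(r)Y_r-m_rL\big)^2\le C(\log r)^{-4/3}.\tag{4.1}
$$
This suffices. By Minkowski's inequality, $I_R/V(R)$ is then within $C(\log R)^{-2/3}$ in $L^2$ of $L$ times a deterministic quantity tending to $\mathbf m(\Phi)$. Borel–Cantelli gives almost sure convergence along $R=\lambda^k$ for each rational $\lambda>1$. Since $I_R$ is increasing and $V$ is regularly varying, letting $\lambda\downarrow1$ gives the full limit.

We use two standard facts. First, for jointly Gaussian vectors $Y,Y'$ and Lipschitz functions $\phi,\psi$,
$$
|\operatorname{Cov}(\phi(Y),\psi(Y'))|\le\operatorname{Lip}\phi\,\operatorname{Lip}\psi\,\|\operatorname{Cov}(Y,Y')\|.\tag{4.2}
$$
To see this, let $Y''$ be an independent copy of $Y'$, differentiate $\mathbb E\,\phi(Y)\psi(tY'+\sqrt{1-t^2}\,Y'')$ in $t$, and integrate by parts. Smooth finite-dimensional approximation gives the general case.

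Second, let $Y_g=\sum_lY_g^{(l)}$ and $Y'_g=\sum_lY_g'^{(l)}$, where the degree $l$ terms are fixed linear images of $h_l\circ g$ in Hilbert spaces. Write $1$ for the identity of $O(n)$. The Schur orthogonality relations give
$$
\int\|\operatorname{Cov}(Y_g,Y_1')\|_{HS}^2\,dg=\sum_lD_l^{-1}\,\mathbb E\|Y_1^{(l)}\|^2\,\mathbb E\|Y_1'^{(l)}\|^2.\tag{4.3}
$$

**The case $H<0$.** Lemma 4 gives $\mathbb EY_r\to\mathbf m(\Phi)$, $\sum p_l\le C$ and $\sup p_l/D_l\le Cr^{-\eta}$. By (4.2) and (4.3),
$$\operatorname{Var}Y_r\le C\Big(\sum p_l^2/D_l\Big)^{1/2}\le Cr^{-\eta}.$$
This proves (4.1).

**The case $H\ge0$.** Write $\Lambda=\Lambda(r)$ and
$$
U_g=\Lambda^{-1/2}e^{-i\vartheta_r}X(v_{r,g}),\qquad A=\log\Lambda,\qquad\varepsilon=A\Lambda^{-1/2}.
$$
Thus $U_g=F_r(ge_1)$ if $H>0$. By (2.5), the covariance of $U_g$ has a nondegenerate limit in both cases. The numbers $u_l=\mathbb E|U_g^{(l)}|^2$ satisfy $u_l\le Cp_l/\Lambda$ and $\sum u_l\le C$. Lemma 4 gives $\sum q_l\le C$ and $\sup q_l/D_l\le Cr^{-\eta}$.

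By admissibility and the Gaussian tail of $\|Qv_{r,g}\|$, multiplying $\Phi(v_{r,g})$ by $\mathbf 1\{|U_g|\le\varepsilon\}$ changes $\Lambda Y_r$ by at most $C\Lambda e^{-cA^2}$ in $L^2$. This is negligible in (4.1).

*Step 1: strongly correlated pairs.* Let $\Sigma_g$ be the covariance of $(U_g,U_1)$. Then
$$
\Theta_g:=\Lambda^2\,\mathbb P(|U_g|\le\varepsilon,\ |U_1|\le\varepsilon)\le CA^4\min\{\Lambda,(\det\Sigma_g)^{-1/2}\}.
$$
We define an exceptional set $\mathcal N\subset O(n)$.

For $H>0$, let $t_g=\operatorname{dist}(ge_1,\{\pm e_1\})$ and $\mathcal N=\{t_g\le r^{-\sigma}\}$. The small exponent $\sigma>0$ is chosen last, and the exponents $\eta$ below do not depend on it. Lemma 5 gives $\Theta_g\le CA^4t_g^{-2H}$; for $t_g<1/(\delta r)$ use $\Lambda\le Ct_g^{-2H}$ instead. Hence
$$
\int_{\mathcal N}\Theta_g\,dg\le CA^4r^{-\sigma(d-2H)},\qquad\|\Sigma_g^{-1}\|\le Cr^{2H\sigma}\ \text{ off }\mathcal N.\tag{4.4}
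$$

For $H=0$, let $\kappa_g=\|\operatorname{Cov}(U_g,U_1)\|$. Split $\Lambda\operatorname{Cov}(U_g,U_1)$ into dyadic blocks $2^j\le l<2^{j+1}$ with $l\le\delta r$, and one block $l>\delta r$. By Lemma 4, each block is bounded uniformly in $g$. By (4.3), the $j$th dyadic block has $L^2(dg)$ norm $O(2^{-j/2})$, and hence $L^4(dg)$ norm $O(2^{-j/4})$. Therefore $\|\kappa\|_{L^4}\le C/\Lambda$.

Take $\mathcal N=\{\kappa_g>c\}$ with $c$ small. This set has measure $O(\Lambda^{-4})$, and
$$
\int_{\mathcal N}\Theta_g\,dg\le CA^4\Lambda^{-3},\qquad\|\Sigma_g^{-1}\|\le C\ \text{ off }\mathcal N.\tag{4.5}
$$

*Step 2: conditioning on the amplitude.* By Gaussian regression, write $Qv_{r,g}=\mathsf BU_g+\tilde w_g$, with $\tilde w_g$ independent of $U_g$. The operator $\mathsf B$ does not depend on $g$, and
$$
\|\mathsf B\|\le C\sum_l\sqrt{q_lu_l}\le C\Lambda^{-1/2}\Big(1+\sum_{l\le\delta r}l^{-1}(l/r)^{1-2H}\Big).
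$$
This is $O(\Lambda^{-1/2})$ if $H=0$ and $O(r^{-\eta})$ if $0<H<1$. Let
$$\beta_g=\|\operatorname{Cov}(\tilde w_g,\tilde w_1)\|+\|\operatorname{Cov}(\tilde w_g,U_1)\|+\|\operatorname{Cov}(U_g,\tilde w_1)\|.$$
The degree $l$ term of $\tilde w_g$ has second moment at most $2q_l+2\|\mathsf B\|^2u_l$. So (4.3) gives
$$
\int\beta_g^2\,dg\le C\sup_l\frac{q_l}{D_l}+C\|\mathsf B\|^2\sum_lu_l^2\le\begin{cases}C\Lambda^{-3},&H=0,\\ Cr^{-\eta},&H>0.\end{cases}\tag{4.6}
$$
Define
$$\phi(y)=\mathbf 1\{|y|\le\varepsilon\}\,\mathbb E[\Phi(v_{r,g})\mid U_g=y],\qquad \Psi_g=\mathbf 1\{|U_g|\le\varepsilon\}\Phi(v_{r,g})-\phi(U_g).$$
Then $\Psi_g=\psi(U_g,\tilde w_g)$. The functions $\psi(y,\cdot)$ are uniformly bounded and Lipschitz, satisfy $\mathbb E\psi(y,\tilde w_g)=0$, and vanish for $|y|>\varepsilon$.

Put $\mathbf U=(U_g,U_1)$ and $\tilde{\mathbf w}=(\tilde w_g,\tilde w_1)$. The conditional law of $\tilde{\mathbf w}$ given $\mathbf U=\mathbf y$ is the unconditional law of
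$$\tilde{\mathbf w}+\operatorname{Cov}(\tilde{\mathbf w},\mathbf U)\,\Sigma_g^{-1}(\mathbf y-\mathbf U).$$
The diagonal blocks of $\operatorname{Cov}(\tilde{\mathbf w},\mathbf U)$ vanish, so its norm is at most $\beta_g$. Remove the second summand using the Lipschitz bound, and then apply (4.2). This gives $|\mathbb E[\Psi_g\Psi_1\mid\mathbf U]|\le C\beta_g\|\Sigma_g^{-1}\|$. Since $\Theta_g\le CA^4\|\Sigma_g^{-1}\|^2$, rotation invariance yields
$$
\mathbb E\Big(\Lambda\int\Psi_g\,dg\Big)^2\le C\int_{\mathcal N}\Theta_g\,dg+CA^4\int_{\mathcal N^c}\beta_g\|\Sigma_g^{-1}\|^3dg .
$$
By (4.4)–(4.6), this is $O(A^4\Lambda^{-3/2})$ if $H=0$. If $H>0$ and $\sigma$ is small, it is bounded by a negative power of $r$. It therefore remains to prove (4.1) with $\Lambda Y_r$ replaced by
$$G_r=\Lambda\int\phi(U_g)\,dg.$$

*Step 3: the local time.* The nonnegative function $\Lambda\phi$ is supported in $\{|y|\le\varepsilon\}$. Its integral is
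$$
m_r'=\int_{|a|\le A}\mathbb E\,\Phi\big(\pi_a+\mathsf B(\Lambda^{-1/2}e^{-i\vartheta_r}a)+\tilde w_1\big)\,da .
$$
We have $\|\mathsf B\|\to0$ and $\tilde w_1\to w$ in law. By admissibility, the integrand is at most $Ce^{-c|a|^2}$. Hence $m_r'\to\mathbf m(\Phi)$.

Let $H=0$. By (2.5), the density of $U_1$ on $\{|y|\le\varepsilon\}$ tends uniformly to $(d-1)!/2\pi=L$. So $m_r:=\mathbb EG_r/L\to\mathbf m(\Phi)$.

Off $\mathcal N$, deleting the off-diagonal blocks of $\Sigma_g$ changes its determinant by $O(\kappa_g^2)$ and its inverse by $O(\kappa_g)$. On $\{|y|,|y'|\le\varepsilon\}$, the joint density of $(U_g,U_1)$ thus differs from the product of its marginals by $O(\kappa_g^2+\kappa_g\varepsilon^2)$. Together with (4.5), this gives $\operatorname{Var}G_r\le CA^4\Lambda^{-2}$, which proves (4.1).

Let $H>0$ and $m_r=m_r'$. For $\varepsilon'\le\varepsilon$, expand $\mathbb E(G_r-m_rL_{\varepsilon'})^2$ as an integral over $g$.

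On $\mathcal N$, discard the cross terms, which are nonpositive. By (4.4) and Lemma 5, the two square terms contribute at most $CA^4r^{-\sigma(d-2H)}$.

Off $\mathcal N$, each of the four terms is $\pm m_r^2$ times a weighted average over $\{|y|,|y'|\le\varepsilon\}$ of a Gaussian density. By (2.5), the four covariance matrices are within $Cr^{-\eta}$ of that of $(f(ge_1),f(e_1))$, whose inverse has norm $O(r^{2H\sigma})$. For small $\sigma$, each average therefore equals the density of this last vector at $0$, up to an error $O(r^{C\sigma}(r^{-\eta}+\varepsilon))$. The main terms cancel.

Choosing $\sigma$ small and letting $\varepsilon'\to0$, we bound $\mathbb E(G_r-m_rL)^2$ by a negative power of $r$. This proves (4.1). ∎

## 5. Proof of Theorem 2(a)

**Lower bound.** On $\mathbb H_T$, let $\Phi_T^-(v)=1/|\Omega(v)|$ if $v(0)\ne0$, $\overline{\Omega(v)}\subset B_{T-1}$ and $\nabla v\ne0$ on $\partial\Omega(v)$. Let $\Phi_T^-(v)=0$ otherwise.

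This function is bounded, by Faber–Krahn. It is continuous wherever it is positive, by the implicit function theorem, and so it is lower semicontinuous. If $|X(v)|>C_T\|Qv\|$, then $v$ and $\partial_1v$ have no common zero in $B_{T-1}$. In that case $\Phi_T^-(v)=0$, as in Lemma 6(a). So $\Phi_T^-$ is admissible.

Each nodal domain contributes at most $1$ to $I_{R-T}(\Phi_T^-)$, and only domains with closure in $B_R$ contribute. Hence $N(R)\ge I_{R-T}(\Phi_T^-)$. Since $\mathbf m(\Phi_T^-)\uparrow\nu$, Proposition 9 gives
$$\liminf N(R)/V(R)\ge\nu L\qquad\text{almost surely.}$$

**Upper bound.** For $v\in\mathbb H_{T+5}$, let $\Omega_T(v)$ be the component of the origin in $\{v\ne0\}\cap B_T$. Put
$$
\mu_T(v)=\int_{\Omega_T(v)}\chi(\tau_yv)\,dy,\qquad\Phi^+_{T,\varepsilon}(v)=\frac{\chi(v)}{\max\{c_0,\ \mu_T(v)-\varepsilon\|v\|\}} .
$$
A path on which $v\ne0$ keeps this property under small perturbations of $v$. By Fatou's lemma, $\mu_T$ is therefore lower semicontinuous. So $\Phi^+_{T,\varepsilon}$ is upper semicontinuous, and it is admissible.

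Let $x=rge_1$ and $|y|\le T$. In a suitable frame, the local field at $x+gy$ is $(1+O_T(1/r))\,v_{r,g}(y+O\,\cdot)$, where $O$ is a rotation within $C_T/r$ of the identity. Thus
$$|\chi_u(x+gy)-\chi(\tau_yv_{r,g})|\le C_T\|v_{r,g}\|/r.$$
For $r\ge r(T,\varepsilon)$, the nodal domain $\Omega$ of $u$ containing $x$ therefore satisfies
$$
\frac{\chi_u(x)}{\max\{c_0,\int_\Omega\chi_u\}}\le\Phi^+_{T,\varepsilon}(v_{r,g}).
$$
The left side has integral $1$ over $\Omega$ whenever $\int_\Omega\chi_u\ge c_0$.

Let $N_0$ be the number of nodal domains meeting $B_{r_0+1}$. It has finite mean: use Faber–Krahn for the domains inside this ball, and Lemma 7 with Fatou's lemma for those meeting its boundary. Lemma 6(b) gives
$$
N(R)\le N_0+R+C_{T,\varepsilon}+I_R(\Phi^+_{T,\varepsilon}).\tag{5.1}
$$
Since $2H<d$, we have $R=o(V(R))$. Hence $\limsup N(R)/V(R)\le L\,\mathbf m(\Phi^+_{T,\varepsilon})$ almost surely.

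Now let $\varepsilon\to0$ and then $T\to\infty$. Since $\Phi^+_{T,\varepsilon}\le\chi/c_0$, dominated convergence and Proposition 8 give $\mathbf m(\Phi^+_{T,\varepsilon})\to\nu$. This proves almost sure convergence.

By Proposition 9, $I_R(\chi)/V(R)$ is bounded in $L^2$. So (5.1) gives uniform integrability, and hence convergence in $L^1$.

**Topological types.** Restrict (3.1) and $\Phi_T^-$ to domains whose outer boundary has type $\mathsf t$. This defines $\nu_{\mathsf t}$. The type is locally constant where $\Phi_T^->0$, so the same argument gives the lower bound $\nu_{\mathsf t}L$. There are countably many types, and these lower bounds add up to the limit of the total count. Each of them is therefore a limit. Uniform integrability is inherited from $N(R)$. ∎

## 6. Proof of Theorem 2(b)

We know that $\mathbb EL>0$. If the continuous function $f$ has no zero, then $L=0$. We must show that a zero forces $L>0$.

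Let $f_j$ be the sum of the terms of $f$ with $2^j\le l<2^{j+1}$. Let $f_{<k}=\sum_{j<k}f_j$, and let $\mathcal F_k$ be the $\sigma$-algebra generated by $f_0,\dots,f_{k-1}$.

**Step 1: a zero is visible at infinitely many scales.** Put
$$
G_j(\omega)=2^{jH}\sup_{B(\omega,2^{-j})}\big(|f_j|+2^{-j}|\nabla f_j|\big).
$$
Let $G_j^*$ be the same quantity with the radius doubled. We have $\mathbb E|\nabla^mf_j|^2\le C_m2^{2j(m-H)}$. The rescaled Sobolev inequality gives $\mathbb EG_j^*\le C$, and hence $\mathbb Ee^{G_j^*}\le C$. By independence,
$$\mathbb P\Big(\sum_{j\le m}G_j^*(\omega)>K_1m\Big)\le C^{m+1}e^{-K_1m}.$$
Take a union bound over a $2^{-m}$-net, with $K_1$ a large constant, and apply Borel–Cantelli. Almost surely, for all large $m$,
$$
\sup_{\omega\in S}\sum_{j\le m}G_j(\omega)\le K_1m .\tag{6.1}
$$
Suppose $f(\omega_0)=0$, and put $\theta=\min(H,1-H)$. For $\omega\in B(\omega_0,2^{-k})$,
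$$
|f_{<k}(\omega)|\le\sum_{j<k}|f_j(\omega)-f_j(\omega_0)|+\sum_{j\ge k}|f_j(\omega_0)|\le2^{-kH}S_k,\qquad S_k:=\sum_j2^{-\theta|j-k|}G_j(\omega_0).
$$
By (6.1), $\sum_{k\le m}S_k\le K_2m$ for all large $m$, with $K_2$ deterministic. So $S_k\le2K_2$ for infinitely many $k$.

Let $\mathcal A_k\in\mathcal F_k$ be the event that $|f_{<k}|\le2K_22^{-kH}$ on some ball $D$ of radius $2^{-k-3}$. We have shown that, almost surely, if $f$ has a zero then $\mathcal A_k$ occurs infinitely often.

**Step 2: each such scale gives a chance of positive local time.** Condition on $\mathcal F_k$, with $k$ large, and suppose that $\mathcal A_k$ holds. On $D$, the field $f$ has conditional mean $O(2^{-kH})$ and conditional covariance comparable to $2^{-2kH}I$.

For two points of $D$ at distance $t\le2^{-k-2}$, formula (2.6) holds with the sum restricted to $l\ge2^k$. By (2.1), $\Sigma_+\ge c2^{-2kH}I$ and $\Sigma_-\ge ct^{2H}I$. The conditional two-point density is thus at most $C2^{2kH}t^{-2H}$.

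Let $L_\varepsilon(D)\le L_\varepsilon$ be the part of the integral over $D$, and put $\lambda_k=2^{-k(d-2H)}$. For $\varepsilon\le2^{-kH}$ we obtain
$$
\mathbb E[L_\varepsilon(D)\mid\mathcal F_k]\ge c\lambda_k,\qquad\mathbb E[L_\varepsilon(D)^2\mid\mathcal F_k]\le C\lambda_k^2 .
$$
The Paley–Zygmund inequality gives $\mathbb P(L_\varepsilon\ge c\lambda_k\mid\mathcal F_k)\ge c$ on $\mathcal A_k$. Passing to the limit along an almost surely convergent subsequence gives $\mathbb P(L>0\mid\mathcal F_k)\ge c$ on $\mathcal A_k$, with $c$ independent of $k$.

By Lévy's zero–one law, $\mathbb P(L>0\mid\mathcal F_k)\to\mathbf 1\{L>0\}$ almost surely. So $L>0$ almost surely on the event that $\mathcal A_k$ occurs infinitely often. ∎

## 7. Linear and bounded growth

**Lemma 10.** *If $H>0$, then almost surely $F_r\to f$ uniformly on $S$. If $H>1$, the convergence holds in $C^1(S)$.*

*Proof.* Let $G(r\omega)=F_r(\omega)-f(\omega)$ and fix $0<h<\min(H,1)$. Let $x,x'$ lie in a unit ball at large distance $r$ from the origin. Then
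$$\mathbb E|G(x)-G(x')|^2\le C|x-x'|^{2h}.$$
For $f$ this follows from (2.1). For $F$ it follows from $\sum p_l\le Cr^{2H}$ and interior estimates.

By (2.5), the same quantity is at most $Cr^{-\eta}$, and hence at most $Cr^{-\eta/2}|x-x'|^h$. Kolmogorov's criterion gives $\mathbb E\sup|G|^p\le C_pr^{-p\eta/4}$ on the ball. For large $p$ these bounds are summable over a lattice covering by unit balls. This proves uniform convergence.

If $H>1$, differentiate along each infinitesimal rotation. This preserves the Helmholtz equation and multiplies the degree $l$ variance bounds by at most $Cl^2$. The same proof then applies with $H-1$ in place of $H$. ∎

### Proof of Theorem 2(c)

The support of the law of $f$ in $C(S)$ contains every smooth function $k$ of mean zero with $k(-\xi)=\overline{k(\xi)}$. If $j_0(\lambda)=0$, then $e^{i\lambda\xi_1}$ is such a function, and it has no zero. So $f$ has no zero with positive probability.

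On this event $f$ has a continuous argument. For $d\ge2$ this holds because $S$ is simply connected. For $d=1$, the identity $f(-\xi)=\overline{f(\xi)}$ forces the winding number to vanish.

By Lemma 10, for $r\ge r_1$ the function $u-i\partial_ru$ has no zero. It has a smooth argument
$$\psi(r,\omega)=\vartheta_r+\arg f(\omega)+o(1).$$
In this region, $u=0$ exactly when $\psi\in\frac\pi2+\pi\mathbb Z$. At such points
$$
\partial_r\psi=\operatorname{Im}\frac{\partial_ru-i\partial_r^2u}{-i\partial_ru}=1 .
$$
So, for all large $k$, each ray crosses the level $\psi=\frac\pi2+k\pi$ exactly once. This level is a smooth graph over $S$, on which $r=k\pi+O(1)$. The rest of the nodal set is compact and has finitely many components. Hence $N(R)=R/\pi+O(1)$. ∎

### Proof of Theorem 2(d)

Here $f:S^2\to\mathbb R^2$ is $C^1$. By Sard's theorem and Fubini's theorem, almost every $a\in\mathbb C$ is almost surely a regular value of $f$. On a small cap, each constant $a$ is the restriction of a smooth function in the Cameron–Martin space. So $f$ and $f-a$ have equivalent laws on the cap. It follows that $0$ is almost surely a regular value of $f$.

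Then $0$ is also a regular value of the function $u_0(r,\omega)=\operatorname{Re}(e^{i\vartheta_r}f(\omega))$ on $\mathbb R\times S$, which is $2\pi$-periodic in $r$. By Lemma 10, $\gamma^{-1}ru-u_0\to0$ in $C^1$ on this cylinder as $r\to\infty$.

Suppose that $f$ has a zero and that $u$ has infinitely many compact nodal components. Their outermost points tend to infinity. After translating $r$ by multiples of $2\pi$, a subsequence of these points converges to a zero $p=(r_*,\omega_*)$ of $u_0$. By the implicit function theorem, any path from $p$ in $u_0^{-1}(0)$ is a uniform limit of paths in the translated components. So $r\le r_*$ along every such path.

Join $\omega_*$ by a geodesic to a nearest zero $\omega_0$ of $f$. Since $df(\omega_0)$ is invertible, $\arg f$ has a limit at the end of the geodesic. The geodesic therefore lifts to a path in $u_0^{-1}(0)$ from $p$ to the line $\mathbb R\times\{\omega_0\}$. This whole line lies in $u_0^{-1}(0)$, which contradicts $r\le r_*$. ∎

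### Proof of Theorem 1

For $n=2$ we have $H=s-\frac12$, so parts 1–3 follow from Theorem 2(a)–(c). For part 4 it suffices to show that $f$ almost surely has no zero.

*The case $s>1$.* Here $f$ is almost surely Hölder continuous of some exponent $h>1/2$. Fix $1/2<h'<h$. For large $m$, a zero forces $|f|\le m^{-h'}$ at one of $m$ equally spaced points. This event has probability $O(m^{1-2h'})\to0$.

*The case $s=1$.* The odd trigonometric modes form an orthogonal basis of $L^2(0,\pi)$. So do the even modes together with the constant. Differentiating the series for $f$ therefore shows that, on $[0,\pi]$,
$$
\pi^{-1/2}\big(f(t)-f(0)\big)=\beta(t)+iB(t),
$$
where $\beta$ is a Brownian bridge and $B$ is an independent Brownian motion. Since $\operatorname{Re}f$ has mean zero and $\operatorname{Im}f(\pi)=-\operatorname{Im}f(0)$,
$$
\pi^{-1/2}f(0)=-\frac1\pi\int_0^\pi\beta-\frac i2B(\pi).
$$
On $[0,\pi/2]$, the law of $\beta+iB$ is absolutely continuous with respect to that of planar Brownian motion. By Lévy's theorem [9], its range has area zero. Conditionally on this piece of the path, $f(0)$ has a density. Hence $f$ almost surely has no zero on $[0,\pi/2]$. By rotation invariance it has none on the circle.

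*Convergence in mean for $s>1$.* The proof of Lemma 6(b) is deterministic and applies with $\chi$ replaced by $\mathbf 1\{|X|\le KM_3\}$. Thus
$$
N(R)\le N_0+R+c_0^{-1}\big|\{rge_1\in B_R:\ |X(v_{r,g})|\le KM_3(v_{r,g})\}\big| .
$$
By Lemma 4, $M_3(v_{r,g})$ has Gaussian tails at scale $C(1+r^{H-1})\sqrt{\log r}$. Also $r^{-H}X(v_{r,g})$ has a uniformly bounded density for large $r$. So
$$\mathbb P(|X|\le KM_3)\le Cr^{-2\min(H,1)}\log^2r=o(1/r).$$
The volume term therefore has mean $o(R)$. Together with almost sure convergence, this gives $N(R)/R\to1/\pi$ in $L^1$. ∎
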